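\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{subclaim}{Subclaim}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFA}{\mathsf{ZFA}}
\newcommand{\BPI}{\mathsf{BPI}}
\newcommand{\RSL}{\mathsf{RSL}}
\newcommand{\OP}{\mathsf{OP}}
\newcommand{\LP}{\mathsf{LP}}
\newcommand{\LA}{\mathsf{LA}}
\newcommand{\HS}{\mathsf{HS}}
\newcommand{\PP}{\mathbb P}
\newcommand{\sG}{\mathscr G}
\newcommand{\sF}{\mathscr F}
\newcommand{\cP}{\mathcal P}
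\newcommand{\cL}{\mathcal L}
\newcommand{\forces}{\mathrel{\Vdash}}
\newcommand{\tup}[1]{\langle#1\rangle}
\renewcommand{\restriction}{\mathbin\upharpoonright}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tr}{tr}

\title[How to order everything]{How to order everything by\\ counting a few things at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Rado's selection lemma and Dilworth's decomposition theorem both follow from the Boolean Prime Ideal theorem, and both are known to be strictly weaker than it in set theory with atoms. We determine what happens in Zermelo--Fraenkel set theory. There, Rado's lemma is equivalent to the Boolean Prime Ideal theorem, while Dilworth's theorem does not even imply that every family of pairs has a choice function. For the second result we build a tower of linear orders over the Dedekind-finite set of Cohen's first model, without adding sets of ordinals. In the resulting model propositional compactness holds for every linearly orderable set of variables, and the power set of a linearly orderable set is always linearly orderable. In particular, the first result fails if Rado's lemma is restricted to linearly orderable index sets.
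\end{abstract}
\maketitle

\section{Introduction}
The Boolean Prime Ideal theorem, $\BPI$, is the part of the Axiom of Choice that is needed for compactness arguments. Halpern and Levy \cite{HL} proved that it holds in Cohen's first model, so it is strictly weaker than the Axiom of Choice. Whenever a theorem is carried from finite to infinite structures by compactness, one can ask whether it has the full strength of $\BPI$.

Two of the oldest theorems of this kind are Rado's selection lemma \cite{Rado}, which assembles a global choice function from given finite ones, and Dilworth's theorem \cite{Dilworth}, that a partial order of finite width $k$ is a union of $k$ chains. Howard \cite{Howard} showed in 1984 that Rado's lemma does not imply $\BPI$ in $\ZFA$, set theory with atoms. Tachtsis \cite{Tachtsis} showed the same for Dilworth's theorem. Both statements speak of sets of arbitrary size, so the usual transfer theorems do not move these results to $\ZF$, and to the best of our knowledge both questions have remained open there. For Rado's lemma, which is Form~99 in \cite{HR}, the closest results are these. Morillon \cite{Morillon} proved that it implies the Hahn--Banach theorem and the extension of filters on well-orderable sets to ultrafilters. Howard and Tachtsis \cite{HT} proved that a variant, which in $\ZFA$ is strictly stronger, is equivalent to $\BPI$.

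In this paper we answer both questions, and the answers are opposite. Theorem~\ref{thm:rado} shows that in $\ZF$ Rado's lemma is equivalent to $\BPI$. Theorem~\ref{thm:consistency} shows that Dilworth's theorem is consistent with the failure of choice for families of pairs.

Our model is based on an idea of Karagila and Schlicht \cite[Theorem~5.1]{KS}. They showed that a generic function on the Dedekind-finite set of Cohen's first model, added with finite conditions, brings no new sets of ordinals. The reason is that whatever a condition decides is already decided by its restriction to a support. We use this to place infinitely many levels above Cohen's set, each consisting of linear orders of the level below. The same restriction argument then lets us translate a compactness problem about finitely many levels into a problem inside Cohen's model, where $\BPI$ is available. Towers of generic subsets go back to Monro \cite{Monro}, and were developed further by Karagila \cite{Karagila} and Shani \cite{Shani}. The translation also needs a Ramsey theorem, as in the work of Halpern \cite{Halpern}, Pincus \cite{Pincus} and Blass \cite{Blass} on $\BPI$.

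The two results meet in a theorem of H.~Rubin: in $\ZF$, if the power set of every well-orderable set is well-orderable, then every set is well-orderable (see Theorem~9.1 in \cite{Jech:AC}). Our model shows that the analogue for linear orders is false. Rubin's recursion needs a way of comparing many orders at once, and the model has none. In Section~\ref{sec:rado}, which uses no forcing, we show that Rado's lemma provides one. The model is constructed in Section~\ref{sec:tower} and analysed in Sections~\ref{sec:bounded} and~\ref{sec:compactness}.

\section{Preliminaries}\label{sec:prelim}
We work in $\ZF$. We write $[X]^{<\omega}$ for the set of finite subsets of $X$, and $X^{<\omega}$ and $X^{\leq d}$ for the sets of finite tuples and of tuples of length at most $d$. The \textit{Ordering Principle}, $\OP$, states that every set can be linearly ordered. An \textit{antichain} in a partial order is a set of pairwise incomparable elements. \textit{Dilworth's theorem} states that if $k<\omega$ and every antichain in a partial order has at most $k$ elements, then the partial order is a union of $k$ chains.

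Suppose that we are given finite sets $\tup{K_\lambda\mid\lambda\in\Lambda}$ and functions $\tup{\gamma_S\mid S\in[\Lambda]^{<\omega}}$ with $\gamma_S\in\prod_{\lambda\in S}K_\lambda$. A \textit{selection} is a function $\gamma\in\prod_{\lambda\in\Lambda}K_\lambda$ such that for every finite $T\subseteq\Lambda$ there is a finite $S\supseteq T$ with $\gamma\restriction T=\gamma_S\restriction T$. \textit{Rado's selection lemma}, $\RSL$, states that a selection always exists. We call $\Lambda$ the \textit{index set}.

We say that \textit{compactness holds for $X$} if every finitely satisfiable set of propositional formulas with variables in $X$ is satisfiable. It is well known that $\BPI$ is equivalent to compactness for all sets (see Chapter~2 in \cite{Jech:AC}). We will need local forms of some standard arguments.

\begin{lemma}\label{lem:local}
\leavevmode
\begin{enumerate}[label=\upshape(\alph*)]
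\item If compactness holds for $W$, then it holds for every image of a subset of $W$.
\item If compactness holds for $X\times X$, then $X$ is linearly orderable.
\item If compactness holds for $P\times k$, and the antichains of the partial order $P$ have at most $k$ elements, then $P$ is a union of $k$ chains.
\item If compactness holds for $\{\tup{\lambda,x}\mid\lambda\in\Lambda,\ x\in K_\lambda\}$, then every family $\tup{\gamma_S\mid S\in[\Lambda]^{<\omega}}$ as above has a selection.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), let $f$ map $W'\subseteq W$ onto $X$, and let $\Sigma$ be finitely satisfiable over $X$. Take all formulas over $W'$ which $f$ turns into members of $\Sigma$, together with $w\leftrightarrow w'$ whenever $f(w)=f(w')$. This set is finitely satisfiable, and an assignment satisfying it factors through $f$.

For (b) and (c), the axioms describing a linear order of $X$, or a colouring of $P$ whose $k$ classes are chains, are finitely satisfiable. In the second case this is Dilworth's theorem for finite partial orders, which needs no choice.

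For (d), view $\gamma_S$ as the assignment that makes exactly the pairs in its graph true. Let $\Sigma$ consist of the formulas which, for some finite $T$, are true under $\gamma_S$ for all finite $S\supseteq T$. Then $\Sigma$ is finitely satisfiable. For each finite $T$ it contains a formula saying that the true variables $\tup{\lambda,x}$ with $\lambda\in T$ form one of the finitely many functions $\gamma_S\restriction T$ with $S\supseteq T$. So an assignment satisfying $\Sigma$ is the graph of a selection.
\end{proof}

\subsection{Symmetric extensions}
We follow the notation of \cite{KS}, and refer to Chapters~14 and~15 of \cite{Jech:ST} for proofs. The forcing $\Add(\omega,X)$ consists of the finite partial functions $p\colon X\times\omega\to2$. We write $\supp(p)$ for the projection of $\dom p$ to $X$, and $p\restriction F$ for the restriction of $p$ to $F\times\omega$. The name $\{\dot x_i\mid i\in J\}^\bullet$ pairs each $\dot x_i$ with the trivial condition, and similar notation is used for tuples.

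Let $\sG$ be a group of automorphisms of a forcing $\PP$, and let $\sF$ be a normal filter of subgroups of $\sG$. The group acts on names by $\pi\dot x=\{\tup{\pi p,\pi\dot y}\mid\tup{p,\dot y}\in\dot x\}$. The class $\HS$ consists of the names whose stabilisers lie in $\sF$, hereditarily. If $G$ is $V$-generic, then the \textit{symmetric extension} $\{\dot x^G\mid\dot x\in\HS\}$ is a transitive model of $\ZF$ between $V$ and $V[G]$. Its forcing relation $\forces^\HS$ satisfies the forcing theorem, and for $\pi\in\sG$ we have
\[p\forces^\HS\varphi(\dot x)\iff\pi p\forces^\HS\varphi(\pi\dot x).\]

\textit{Cohen's first model} is the symmetric extension of $L$ given by $\Add(\omega,X)$ for a countably infinite $X$, the group of all permutations of $X$, and the filter generated by the pointwise stabilisers of finite sets.

\begin{theorem*}[Halpern--Levy \cite{HL}]
Cohen's first model satisfies $\BPI$.
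\end{theorem*}

\section{Counting and forgetting}\label{sec:rado}
\begin{theorem}\label{thm:rado}
In $\ZF$, Rado's selection lemma is equivalent to $\BPI$. This remains true if the lemma is restricted to the case where $K_\lambda=\{0,1\}$ for all $\lambda$.
\end{theorem}

We use Rado's lemma to attach numbers to finitely many objects at a time, and then to forget the numbers while keeping the comparisons between them.

\begin{lemma}\label{lem:counting}
Assume $\RSL$. Let $D$ be a set, and let $\tup{n_F\mid F\in[D]^{<\omega}}$ be a family of functions $n_F\colon F\to\omega$. Then there are a linearly ordered set $Q$ and a function $n\colon D\to Q$ such that every finite $E\subseteq D$ is contained in a finite $F\subseteq D$ satisfying
\[n(x)\leq n(y)\iff n_F(x)\leq n_F(y)\qquad\text{for all }x,y\in E.\]
\end{lemma}
\begin{proof}
Let $\Lambda=D\times D$ and $K_\lambda=\{0,1\}$. For a finite $S\subseteq\Lambda$ let $F(S)$ be the set of coordinates of members of $S$, and let $\gamma_S(x,y)=1$ exactly when $n_{F(S)}(x)\leq n_{F(S)}(y)$. Fix a selection $\gamma$, and write $x\preceq y$ if $\gamma(x,y)=1$.

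Given a finite $E$, there is $S\supseteq E\times E$ such that $\gamma$ and $\gamma_S$ agree on $E\times E$. So on $E$ the relation $\preceq$ is the one induced by $n_{F(S)}$. Applying this to sets with at most three elements, we see that $\preceq$ is reflexive, transitive and total. Let $Q$ be the associated linear order of equivalence classes, and let $n$ be the quotient map.
\end{proof}

\begin{definition}
We name the following two statements.
\begin{enumerate}[leftmargin=3pc]
\item[$\LP$:] The power set of every linearly orderable set is linearly orderable.
\item[$\LA$:] For every family $\tup{\tup{X_j,<_j}\mid j\in J}$ of linear orders there are a linear order $Q$ and a family $\tup{e_j\mid j\in J}$ of order embeddings $e_j\colon X_j\to Q$.
\end{enumerate}
\end{definition}
The set $J$ is not assumed to be linearly orderable, so we cannot obtain $Q$ by placing the $X_j$ one after another.

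\begin{lemma}\label{lem:LP-LA}
$\RSL$ implies both $\LP$ and $\LA$.
\end{lemma}
\begin{proof}
For $\LP$, let $X$ be linearly ordered and let $D$ be the disjoint union of $X$ and $\cP(X)$. Given a finite $F\subseteq D$, list its points from $X$ in increasing order as $x_0,\dots,x_{k-1}$. Let $n_F$ be $0$ on these points, and for $Y\in F$ coming from $\cP(X)$ let
\[n_F(Y)=\sum\{2^i\mid i<k,\ x_i\in Y\}.\]
Take $n$ from Lemma~\ref{lem:counting}. If $Y\neq Z$ are subsets of $X$ and $x\in Y\mathbin\triangle Z$, then $n_F(Y)\neq n_F(Z)$ for every finite $F\supseteq\{x,Y,Z\}$. Therefore $n(Y)\neq n(Z)$, and $n$ maps $\cP(X)$ injectively into a linear order.

For $\LA$, let $D=\{\tup{j,x}\mid j\in J,\ x\in X_j\}$ and define
\[n_F(j,x)=|\{y\in X_j\mid y<_jx\text{ and }\tup{j,y}\in F\}|.\]
If $x<_jy$, then $n_F(j,x)<n_F(j,y)$ for every $F$ containing both pairs. So if $n$ is given by Lemma~\ref{lem:counting}, each $e_j(x)=n(j,x)$ is strictly increasing.
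\end{proof}

The next argument is Rubin's recursion, with $\LA$ taking over the role of Hartogs' theorem.

\begin{proposition}\label{prop:OP}
$\OP$ is equivalent to the conjunction of $\LP$ and $\LA$.
\end{proposition}
\begin{proof}
Clearly $\OP$ implies $\LP$. It implies $\LA$ since we may order $J$ and take the sum of the $X_j$.

Conversely, fix an ordinal $\alpha$ and let $J$ be the set of \textit{all} linear orders $\tup{X,<}$ with $X\subseteq V_\alpha$. By $\LA$, fix a linear order $Q$ and embeddings $e_{\tup{X,<}}\colon X\to Q$ for all members of $J$. By $\LP$, fix a linear order $\lhd$ of $\cP(Q)$. No further choices will be made.

We define a linear order $<_\beta$ of $V_\beta$ by recursion on $\beta\leq\alpha$, starting with the empty order. If $\beta<\alpha$ and $<_\beta$ is defined, then $\tup{V_\beta,<_\beta}\in J$. Let $e$ be its embedding, and for $x,y\subseteq V_\beta$ set
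\[x<_{\beta+1}y\iff e[x]\lhd e[y].\]
This is a linear order, as $e$ is injective. If $\beta$ is a limit, order $V_\beta$ first by rank, and order the sets of rank $\delta$ by $<_{\delta+1}$. Thus every $V_\alpha$ is linearly orderable, and hence so is every set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rado}]
By Lemma~\ref{lem:local}(d), $\BPI$ implies $\RSL$. Assume $\RSL$ for the sets $K_\lambda=\{0,1\}$, which is the only case used above. Then $\OP$ holds by Lemma~\ref{lem:LP-LA} and Proposition~\ref{prop:OP}.

The remaining step is well known. Let $\mathbb B$ be a nontrivial Boolean algebra, and fix a linear order of its underlying set. For a finite $S\subseteq\mathbb B$, let $b_S$ be the first atom of the subalgebra generated by $S$, and let $\gamma_S(b)=1$ exactly when $b_S\leq b$ in $\mathbb B$. The restriction of a selection to any finite subalgebra is a homomorphism to $\{0,1\}$. So a selection is a homomorphism on $\mathbb B$, and its kernel is a prime ideal.
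\end{proof}

\begin{remark}
In $\ZFA$ the recursion can be started as soon as the set of atoms is linearly ordered. So there $\BPI$ is equivalent to $\RSL$ together with the linear orderability of the set of atoms. This accounts for the difference between Theorem~\ref{thm:rado} and Howard's result.
\end{remark}

We will see that $\LP$ alone does not imply $\OP$. We do not know about the other half.

\begin{question}
Does $\LA$ imply $\OP$ in $\ZF$?
\end{question}

\section{A tower of orders without new sets of ordinals}\label{sec:tower}
We want compactness for all linearly orderable sets, but not for all sets. The power set of an ordinal is linearly orderable, so by Lemma~\ref{lem:local}(a) the set witnessing the failure cannot be an image of a family of sets of ordinals. This is why we build above Cohen's set in the manner of \cite{KS}, rather than by adding further reals.

A \textit{tower} is a set $B$, divided into possibly empty levels $B_n$ for $n<\omega$, together with a linear order $<_i$ of $B_n$ for each $i\in B_{n+1}$. Different points may carry the same order. Every subset of a tower is a tower, and embeddings are injections which preserve the levels and the relation $j<_ik$. We write $B_{\leq m}$ for $\bigcup_{n\leq m}B_n$.

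If two finite towers meet in a common subtower, then their union can be made into a tower extending both. Indeed, for a common point $i$ we amalgamate its two linear orders, and for any other point we extend its order arbitrarily. By Fra\"iss\'e's theorem (see Section~7.1 in \cite{Hodges}) there is a countable tower $I$ with the following properties.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} Every isomorphism between finite subtowers of $I$ extends to an automorphism of $I$.
\item\label{T2} If $F,H\subseteq I$ are finite and $B$ is a finite tower extending $F$, then some embedding $B\to I$ is the identity on $F$ and maps $B\setminus F$ outside $H$.
\end{enumerate}

Assume $V=L$. Let $\PP=\Add(\omega,I_0)$, and let $\sG$ be the automorphism group of $I$, acting by $\pi p(\pi i,k)=p(i,k)$. Let $\sF$ be generated by the pointwise stabilisers $\fix(F)$ of finite sets $F\subseteq I$. We call $F$ a \textit{support} of $\dot x\in\HS$ if $\fix(F)$ fixes $\dot x$. In this case $\pi\dot x$ depends only on $\pi\restriction F$.

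Fix a $V$-generic $G\subseteq\PP$, and let $N$ be the symmetric extension. Let $M$ be Cohen's first model as computed from the same $G$. A name which is hereditarily symmetric for the full permutation group of $I_0$ is in $\HS$, so $M\subseteq N$.

For $i\in I_0$ let $\dot a_i=\{\tup{p,\check k}\mid p(i,k)=1\}$, and for $i\in I_{n+1}$ let
\[\dot a_i=\{\tup{\dot a_j,\dot a_k}^\bullet\mid j,k\in I_n,\ j<_ik\}^\bullet.\]
By induction $\pi\dot a_i=\dot a_{\pi i}$, so these names are in $\HS$. Write $a_i=\dot a_i^G$, $A_n=\{a_i\mid i\in I_n\}$ and $A=\bigcup_nA_n$. The sequence $\tup{A_n\mid n<\omega}$ has a name with empty support. The set $A_0$ is the Dedekind-finite set of Cohen reals in $M$, and we identify its elements with their characteristic functions. Each element of $A_{n+1}$ is a linear order of $A_n$.

The map $i\mapsto a_i$ is injective. On $I_0$ this follows from genericity. Distinct points of $I_{n+1}$ carry distinct orders by \ref{T2}, and the elements of $A_n$ have rank $\omega+3n$. So $A$ is a tower in $N$, and in $V[G]$ it is isomorphic to $I$. For a tuple $\vec\imath$ from $I$ we write $a_{\vec\imath}$ for the corresponding tuple from $A$, and $\dot a_{\vec\imath}$ for its canonical name.

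The following lemma adapts the argument of \cite[Theorem~5.1]{KS}. In it, $\dot x$ may stand for several names.

\begin{lemma}\label{lem:restriction}
Let $F$ be a support of $\dot x$.
\begin{enumerate}[label=\upshape(\alph*)]
\item If $p\forces^\HS\varphi(\dot x)$, then $p\restriction F\forces^\HS\varphi(\dot x)$.
\item If $\pi\in\sG$ fixes $F\cap I_0$ pointwise, then $N\models\varphi(\dot x^G)\leftrightarrow\varphi((\pi\dot x)^G)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $q\leq p\restriction F$ forces $\lnot\varphi(\dot x)$. By \ref{T1} and \ref{T2}, some $\sigma\in\fix(F)$ moves $\supp(p)\setminus F$ outside $\supp(q)$. Then $\sigma p$ is compatible with $q$ and forces $\varphi(\dot x)$, a contradiction. This proves (a). Consequently $\varphi(\dot x)$ is decided by some $p\in G$ with $\supp(p)\subseteq F\cap I_0$. For $\pi$ as in (b) we have $\pi p=p$, so $p$ decides $\varphi(\pi\dot x)$ in the same way.
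\end{proof}

\begin{corollary}
The models $M$ and $N$ have the same sets of ordinals.
\end{corollary}
\begin{proof}
Let $\dot X^G$ be a set of ordinals, and let $F$ be a support of $\dot X$. By Lemma~\ref{lem:restriction}(a), $\dot X^G$ is computed from the forcing relation and the finitely many reals $a_i$ with $i\in F\cap I_0$. All of these are available in $M$.
\end{proof}

\begin{proposition}\label{prop:pairs}
In $N$ there is no choice function on the two-element subsets of $A$.
\end{proposition}
\begin{proof}
Suppose that $f$ is one, and let $E\subseteq I_{\leq m}$ be a support of a name for $f$. By \ref{T2} there are distinct $i,j\in I_{m+1}$ which induce the same order on $E\cap I_m$. By \ref{T1}, some $\pi\in\fix(E)$ exchanges $i$ and $j$. Lemma~\ref{lem:restriction}(b), for the support $E\cup\{i,j\}$, now shows that $f(\{a_i,a_j\})=a_i$ if and only if $f(\{a_i,a_j\})=a_j$. This is absurd.
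\end{proof}

\section{Sets that use finitely many levels}\label{sec:bounded}
\begin{definition}
For an ordinal $\theta$ and $m<\omega$, let $W_{\theta,m}=\theta\times(A_{\leq m})^{<\omega}$. A set is \textit{bounded} if in $N$ it is an image of a subset of some $W_{\theta,m}$.
\end{definition}
Finite sets are bounded, and so are images of bounded sets. The product of two bounded sets is bounded as well: concatenate the two tuples, and code the two ordinals and the length of the first tuple by one ordinal.

We say that $x\in N$ \textit{has support} $F$ if some name for $x$ in $\HS$ does.

\begin{lemma}\label{lem:supports}
\leavevmode
\begin{enumerate}[label=\upshape(\alph*)]
\item A set definable in $N$ from parameters with support $F$ has support $F$.
\item If $\dot x\in\HS$ and $(\pi\dot x)^G=\dot x^G$ for all $\pi\in\fix(F)$, then $\dot x^G$ has support $F$.
\item If $X\in N$ and, for a fixed $m$, every element of $X$ has a support contained in $I_{\leq m}$, then $X$ is bounded.
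\end{enumerate}
\end{lemma}
\begin{proof}
For (a), suppose that $\varphi(y,\dot z^G)$ defines membership in the set, where $F$ is a support of $\dot z$. Use the name consisting of all $\tup{p,\dot y}$ with $p\forces^\HS\varphi(\dot y,\dot z)$, where $\dot y\in\HS$ has name rank below a sufficiently large ordinal. For (b), use the name $\bigcup\{\pi\dot x\mid\pi\in\fix(F)\}$.

For (c), fix a bound on the ranks of the names needed for the elements of $X$. In $V$, let $\tup{\dot x_\xi,\vec\imath_\xi}$ for $\xi<\theta$ list all pairs in which $\dot x_\xi\in\HS$ obeys this bound, and $\vec\imath_\xi$ enumerates a support of $\dot x_\xi$ contained in $I_{\leq m}$. The name
\[\left\{\tup{\tup{\check\xi,\dot a_{\pi\vec\imath_\xi}}^\bullet,\pi\dot x_\xi}^\bullet\mid\xi<\theta,\ \pi\in\sG\right\}^\bullet\]
has empty support. It names a function, because $\xi$ and $\pi\vec\imath_\xi$ determine $\pi\dot x_\xi$. The domain of this function is a subset of $W_{\theta,m}$, and its range includes $X$.
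\end{proof}

\begin{lemma}\label{lem:antichains}
In $N$, every partial order without infinite antichains is bounded.
\end{lemma}
\begin{proof}
Let $\tup{P,\leq}$ be such an order, with support $E\subseteq I_{\leq m}$. Let $x=\dot x^G\in P$, where $\dot x$ has a support $F\supseteq E$ whose highest nonempty level is $n>m$. We show that $x$ has support $F'=F\setminus I_n$. Repeating this gives a support inside $I_{\leq m}$, and Lemma~\ref{lem:supports}(c) finishes the proof.

Call two points of $I_n$ \textit{twins} if they induce the same order on $F\cap I_{n-1}$. By \ref{T2} every class of twins is infinite. By \ref{T1}, every finite partial injection of $I_n$ which sends points to their twins extends to an element of $\fix(F')$. Let $\vec\imath$ enumerate $F\cap I_n$, and let $R$ be its orbit under $\fix(F')$. So $R$ consists of the injective tuples whose entries are twins of the corresponding entries of $\vec\imath$.

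For $\vec u=\pi\vec\imath$ with $\pi\in\fix(F')$, write $x_{\vec u}=(\pi\dot x)^G$. The set $O=\{x_{\vec u}\mid\vec u\in R\}$ is in $N$, by the name $\{\pi\dot x\mid\pi\in\fix(F')\}^\bullet$. Since $n>0$, Lemma~\ref{lem:restriction}(b) gives $O\subseteq P$ and
\begin{equation}\label{eq:twins}
x_{\vec u}\leq x_{\vec v}\iff x_{\sigma\vec u}\leq x_{\sigma\vec v}\qquad\text{for }\vec u,\vec v\in R\text{ and }\sigma\in\fix(F').
\end{equation}

Suppose that $x_{\vec u}\leq x_{\vec v}$. The map $\vec u\mapsto\vec v$ extends to a permutation of the finite set of entries of both tuples which sends points to their twins. Extend this to $\sigma\in\fix(F')$. Then $\sigma^k\vec u=\vec u$ for some $k>0$, and by \eqref{eq:twins},
\[x_{\vec u}\leq x_{\sigma\vec u}\leq\dots\leq x_{\sigma^k\vec u}=x_{\vec u}.\]
Hence $x_{\vec u}=x_{\vec v}$. This shows that $O$ is an antichain, so it is finite.

There are infinitely many pairwise disjoint tuples in $R$, and so two disjoint tuples give the same element of $O$. All pairs of disjoint tuples in $R$ are conjugate under $\fix(F')$, so by \eqref{eq:twins} any two disjoint tuples give the same element. Finally, any two tuples in $R$ are disjoint from a third. Therefore $O=\{x\}$, and $x$ has support $F'$ by Lemma~\ref{lem:supports}(b).
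\end{proof}

\begin{lemma}\label{lem:power}
In $N$, the power set of a bounded set is bounded.
\end{lemma}
\begin{proof}
It is enough to consider $W=W_{\theta,m}$, which has empty support. Let $Y=\dot Y^G\subseteq W$, and let $F$ be a support of $\dot Y$. We show that $Y$ has support $F'=F\cap I_{\leq m+1}$, so that Lemma~\ref{lem:supports}(c) applies.

Let $\pi\in\fix(F')$. By Lemma~\ref{lem:restriction}(b), $(\pi\dot Y)^G\subseteq W$. Given $\tup{\xi,a_{\vec\imath}}\in W$, consider the map which agrees with $\pi$ on $F$ and fixes the entries of $\vec\imath$. It is the identity on the points of level at most $m+1$ in its domain, and it agrees with $\pi$ on those of level at least $m+1$. The relations of a tower only involve consecutive levels, so this map is an isomorphism. Extend it to $\sigma\in\sG$. Then $\sigma\dot Y=\pi\dot Y$, and by Lemma~\ref{lem:restriction}(b),
\[\tup{\xi,a_{\vec\imath}}\in Y\iff\tup{\xi,a_{\vec\imath}}\in(\pi\dot Y)^G.\]
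So $(\pi\dot Y)^G=Y$, and we conclude by Lemma~\ref{lem:supports}(b).
\end{proof}

\section{Compactness without choosing from pairs}\label{sec:compactness}
We can now describe the linearly orderable sets of $N$, and read off the consistency result. The proofs are completed at the end of the section.

\begin{theorem}\label{thm:characterisation}
In $N$, compactness holds for every bounded set, and the following are equivalent for a set $X$.
\begin{enumerate}[label=\upshape(\arabic*)]
\item $X$ is bounded.
\item Compactness holds for $X\times X$.
\item $X$ is linearly orderable.
\item $X$ carries a partial order without infinite antichains.
\item $\cP(X)$ is linearly orderable.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:consistency}
If $\ZF$ is consistent, then so is $\ZF$ together with all of the following.
\begin{enumerate}[label=\upshape(\alph*)]
\item Dilworth's theorem.
\item Rado's selection lemma for linearly orderable index sets.
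\item The power set of every linearly orderable set is linearly orderable.
\item Some family of pairs has no choice function. In particular, $\OP$ and $\BPI$ fail.
\end{enumerate}
\end{theorem}

We will use the structural Ramsey theorem in the form below. It follows from the usual statement, about colouring copies of one structure, by one application for each type. The \textit{type} of a tuple always means its quantifier-free type.

\begin{theorem*}[Ne\v set\v ril--R\"odl \cite{NR77,NR83}, Abramson--Harrington \cite{AH}]
Let $\cL$ be a finite relational language, let $B$ be a finite $\cL$-structure equipped with a linear order, and let $d,r$ be positive integers. There is a finite linearly ordered $\cL$-structure $C$ such that for every $c\colon C^{\leq d}\to r$ there is an embedding $g\colon B\to C$ for which $c(g\vec u)$ depends only on the type of $\vec u\in B^{\leq d}$.
\end{theorem*}

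Fix $m,s<\omega$. A \textit{marked tower} is a finite tower with no points above level $m$, together with a linear order $\prec$ of all its points and a \textit{mark} in $\{0,\dots,s-1\}$ for each point of level $0$. Embeddings and types of marked towers refer to all of this structure.

\begin{lemma}\label{lem:ramsey}
For every marked tower $B$ and positive integers $d,r$ there is a marked tower $C$ such that for every $c\colon C^{\leq d}\to r$ there is an embedding $g\colon B\to C$ for which $c(g\vec u)$ depends only on the type of $\vec u\in B^{\leq d}$.
\end{lemma}
\begin{proof}
An \textit{edge} is a pair $\tup{i,j}$ in which $i$ is one level above $j$. Order the edges of $B$ by putting $\tup{i,j}$ before $\tup{i',j'}$ if $i\prec i'$, or if $i=i'$ and $j<_ij'$. Let $k$ be the number of edges of $B$. The type $\tau$ of a tuple determines the edges between its entries, their number $k_\tau$, and their order. By the finite Ramsey theorem there is $\ell>0$ with the following property: given a colouring $c_\tau\colon[\ell]^{k_\tau}\to r$ for each type $\tau$ realised in $B^{\leq d}$, some $Z\in[\ell]^k$ is homogeneous for all of them.

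The \textit{sort} of a point is its mark if it has level $0$, and its level otherwise, with marks and levels kept distinct. Let $\cL$ have a unary predicate for each sort, and binary relations $R_z$ for $z<\ell$. For $Z\in[\ell]^k$, label the edges of $B$ by the elements of $Z$ in increasing order. Let $B^Z$ be the ordered $\cL$-structure with the points, the sorts and the order $\prec$ of $B$, in which $R_z(i,j)$ means that $\tup{i,j}$ is the edge labelled $z$. Let $B^*$ be the disjoint union of all the $B^Z$, with $\prec$ extended to a linear order. Apply the structural Ramsey theorem to $B^*$, $d$ and $r$ to obtain $C^*$.

Let $C$ consist of the points of $C^*$ which have exactly one sort. For an edge $\tup{i,j}$ of $C$, let $v(i,j)$ be the least $z$ with $R_z(i,j)$, or $0$ if there is none. Make $C$ into a marked tower by setting
\[j<_ij'\iff v(i,j)<v(i,j'),\text{ or }v(i,j)=v(i,j')\text{ and }j\prec j'.\]
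In $B^Z$ the labels of the edges $\tup{i,j}$, for a fixed $i$, increase strictly with $<_i$. So every embedding $B^Z\to C^*$ is also an embedding $B\to C$ of marked towers.

Given $c$, extend it arbitrarily to tuples from $C^*$, and take $g^*\colon B^*\to C^*$ as in the structural Ramsey theorem. For a type $\tau$ and $U\in[\ell]^{k_\tau}$, labelling the edges of $\tau$ by $U$ in increasing order gives an ordered $\cL$-type $\tau^U$. Let $c_\tau(U)$ be the common value of $c(g^*\vec u)$ for tuples $\vec u$ of type $\tau^U$ in $B^*$, or $0$ if there are none. Let $Z$ be homogeneous for all $c_\tau$. A tuple of type $\tau$ in $B$ has type $\tau^U$ in $B^Z$ for some $U\subseteq Z$. So the restriction of $g^*$ to $B^Z$ is as required.
\end{proof}

\begin{lemma}\label{lem:compactness}
In $N$, compactness holds for every $W_{\theta,m}$.
\end{lemma}
\begin{proof}
Let $\Sigma=\dot\Sigma^G$ be a finitely satisfiable set of formulas over $W_{\theta,m}$.

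We first arrange that $\dot\Sigma$ has empty support. Let $\vec\imath$ enumerate a support of $\dot\Sigma$, and increase $m$ so that its entries lie in $I_{\leq m}$. For $\vec w=a_{\pi\vec\imath}$ let $\Sigma_{\vec w}=(\pi\dot\Sigma)^G$. As in the proof of Lemma~\ref{lem:supports}(c), the function $\vec w\mapsto\Sigma_{\vec w}$ is in $N$ and has empty support. Keep those $\vec w$ for which $\Sigma_{\vec w}$ is a finitely satisfiable set of formulas over $W_{\theta,m}$. In each of these sets replace every variable $\tup{\xi,\vec u}$ by $\tup{\xi,\vec w^\frown\vec u}$, and take the union. Different $\vec w$ use disjoint sets of variables, so the union is finitely satisfiable. It has empty support by Lemma~\ref{lem:supports}(a), and it contains a renamed copy of $\Sigma$. We may therefore assume that $\pi\dot\Sigma=\dot\Sigma$ for all $\pi\in\sG$.

Next we translate $\Sigma$ into Cohen's model. If $\psi$ is a formula over $\theta\times(I_{\leq m})^{<\omega}$, let $\dot\psi$ be the canonical name for the formula obtained by replacing each $\tup{\xi,\vec\imath}$ by $\tup{\xi,a_{\vec\imath}}$. A \textit{pattern} is a triple $\tup{B,\prec,\rho}$, where $B\subseteq I_{\leq m}$ is finite, $\prec$ is a linear order of $B$, and $\rho\colon B_0\to A_0$ is injective. The \textit{trace} of a tuple $\vec u$ from $B$ consists of its type in the ordered tower $\tup{B,\prec}$, together with the list of the reals $\rho(u)$ for its entries $u$ of level $0$.

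Say that the pattern \textit{requires} a formula $\psi$ over $\theta\times B^{<\omega}$ if there is a condition $p$ such that
\begin{enumerate}[label=(\roman*)]
\item $\supp(p)\subseteq B_0$, and $p(i,k)=\rho(i)(k)$ for all $\tup{i,k}\in\dom p$;
\item $p\forces^\HS\dot\psi\in\dot\Sigma$.
\end{enumerate}
For each pattern and each formula that it requires, replace every variable $\tup{\xi,\vec u}$ by the pair consisting of $\xi$ and the trace of $\vec u$. Let $\Sigma'$ be the set of all resulting formulas. It is defined from $A_0$ and sets in $V$, so $\Sigma'\in M$.

\begin{subclaim}
$\Sigma'$ is finitely satisfiable.
\end{subclaim}
\begin{proof}
Consider finitely many members of $\Sigma'$. Say that they come from formulas $\psi^l$ required by patterns $\tup{B^l,\prec^l,\rho^l}$, as witnessed by conditions $p^l$. Let $x_0,\dots,x_{s-1}$ list, without repetition, the reals in the ranges of the $\rho^l$. Give $i\in B^l_0$ the mark $j$ if $\rho^l(i)=x_j$. Each $B^l$ is now a marked tower, and two tuples from these towers have the same trace exactly when they have the same type.

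Let $B$ be a marked tower into which every $B^l$ embeds. Such a tower is obtained by taking a disjoint union and extending all the orders. Let $\Xi$ be the finite set of ordinals occurring in the $\psi^l$, let $d>0$ bound the lengths of the tuples occurring in them, and choose $h<\omega$ with $\dom p^l\subseteq I_0\times h$ for all $l$. Take $C$ from Lemma~\ref{lem:ramsey} for $B$, $d$ and $r=2^{|\Xi|}$.

By \ref{T2}, $I$ contains infinitely many pairwise disjoint copies of the underlying tower of $C$. By a density argument, we may thus assume that $C\subseteq I$ and that $a_i\restriction h=x_j\restriction h$ whenever $i\in C_0$ has mark $j$.

Let $f\colon B^l\to C$ be any embedding of marked towers, and extend it to $\pi\in\sG$. By (i) and the placement of $C$ we have $\pi p^l\in G$. By (ii) and $\pi\dot\Sigma=\dot\Sigma$, this condition forces $\pi\dot\psi^l\in\dot\Sigma$. So the copy of $\psi^l$ along $f$ belongs to $\Sigma$, once each $i$ is identified with $a_i$. There are only finitely many such copies. As $\Sigma$ is finitely satisfiable, a single assignment $v\colon\Xi\times C^{\leq d}\to2$ satisfies them all.

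View $v$ as a colouring of $C^{\leq d}$ with $2^{|\Xi|}$ colours. There is an embedding $g\colon B\to C$ such that $v(\xi,g\vec u)$ depends only on $\xi$ and the type of $\vec u$. This gives a well-defined assignment to the pairs of ordinals and traces that occur in our formulas. It satisfies the translation of each $\psi^l$, since $v$ satisfies the copy of $\psi^l$ along the composition $B^l\to B\to C$.
\end{proof}

By the Halpern--Levy theorem there is an assignment $\chi\in M$ which satisfies $\Sigma'$. We may take it to be defined on all pairs of an ordinal below $\theta$ and a trace.

Now work in $N$. For each of the finitely many $n\leq m$ choose an element of $A_{n+1}$. These are linear orders of the levels $A_0,\dots,A_m$, and together they give a linear order $\prec$ of $A_{\leq m}$. For a tuple $\vec u$ from $A_{\leq m}$, let $\tr(\vec u)$ consist of its type in the ordered tower $\tup{A_{\leq m},\prec}$ and the list of its entries of level $0$. Define
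\[v(\xi,\vec u)=\chi(\xi,\tr(\vec u)).\]
Then $v\in N$, and it remains to check that $v$ satisfies $\Sigma$.

Any member of $\Sigma$ is $\dot\psi^G$ for a finite $B\subseteq I_{\leq m}$ and a formula $\psi$ over $\theta\times B^{<\omega}$. Make $B$ into a pattern by pulling back $\prec$ and letting $\rho(i)=a_i$. The trace of $\vec\imath$ in this pattern is $\tr(a_{\vec\imath})$. Some condition in $G$ forces $\dot\psi\in\dot\Sigma$, and $B$ is a support of both names. By Lemma~\ref{lem:restriction}(a), the restriction of this condition to $B$ witnesses that the pattern requires $\psi$. So the translation of $\psi$ is in $\Sigma'$ and is satisfied by $\chi$. This says exactly that $v$ satisfies $\dot\psi^G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:characterisation}]
Compactness holds for bounded sets by Lemma~\ref{lem:compactness} and Lemma~\ref{lem:local}(a). Products of bounded sets are bounded, so (1) implies (2). By Lemma~\ref{lem:local}(b), (2) implies (3). Trivially (3) implies (4), and (4) implies (1) by Lemma~\ref{lem:antichains}. Finally, if $X$ is bounded, then so is $\cP(X)$ by Lemma~\ref{lem:power}. Hence (1) implies (5), which in turn implies (3).
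\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:consistency}]
We verify the four statements in $N$. If the antichains of $P$ have at most $k$ elements, then $P$ is bounded, and so is $P\times k$. So (a) follows from Lemma~\ref{lem:local}(c).

For (b), suppose that $\Lambda$ is linearly ordered and each $K_\lambda$ is finite. Order the set $\{\tup{\lambda,x}\mid\lambda\in\Lambda,\ x\in K_\lambda\}$ by letting $\tup{\lambda,x}<\tup{\mu,y}$ when $\lambda<\mu$. Every antichain is finite, so this set is bounded and Lemma~\ref{lem:local}(d) applies.

Statement (c) is part of Theorem~\ref{thm:characterisation}, and (d) is Proposition~\ref{prop:pairs}.
\end{proof}

\begin{remark}
In $N$ every $V_{\omega+n}$ is linearly orderable, but $V_{\omega+\omega}$ is not, since it includes $A$. So the recursion of Proposition~\ref{prop:OP} breaks down at the first infinite limit stage where choices could be needed, and $\LA$ fails in $N$. In particular, the appeal to Rado's lemma for an index set that is not known to be linearly orderable cannot be removed from the proof of Theorem~\ref{thm:rado}.
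\end{remark}

The set $A_0$ remains Dedekind-finite in $N$, as no reals were added to $M$. So even countable choice fails there, which leaves the following open.

\begin{question}
Is Dilworth's theorem strictly weaker than $\BPI$ over $\ZF$ with the Principle of Dependent Choice?
\end{question}

\end{document}
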